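\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasistationary distributions in several dimensions]{Quasistationary distributions for multidimensional diffusions with a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J60; Secondary 35K08, 35J10, 52A41}
\keywords{Quasistationary distribution, Yaglom limit, $Q$-process, strong ratio limit property, log-concavity}

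\begin{abstract}
We study killed gradient diffusions on convex domains of $\R^d$ whose Schr\"odinger potential is convex. The domain may be unbounded, the drift may be singular at the boundary, and no spectral gap is assumed. We prove Davies' strong ratio limit conjecture for this class, with bounds that hold up to the boundary, and deduce the existence of Yaglom limits. For asymptotically constant drifts we determine all quasistationary distributions, the exact domain of attraction of the Yaglom limit, and the $Q$-process. In contrast with the half-line, there can be a continuum of quasistationary distributions and no Yaglom limit. The ratio limit and the Yaglom limit persist under a class of non-convex perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $D\subset\R^d$ be an open convex set, with coordinates chosen so that $0\in D$. We study the solution of
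\begin{equation}\label{e:sde}
dX_t=dB_t-\nabla U(X_t)\,dt,
\end{equation}
where $B$ is a standard Brownian motion and $U\in C^2(D)$. The process is killed at a continuous rate $\kappa\geq0$, and also when it leaves every compact subset of $D$. Its lifetime is denoted by $T$. The boundary need not be smooth and the drift may blow up there.

\begin{assumption}\label{a:convex}
The potential $V:=\frac12\left(|\nabla U|^2-\Delta U\right)+\kappa$ is convex and bounded from below on $D$.
\end{assumption}

This covers Brownian motion with constant drift, reversible Ornstein--Uhlenbeck processes, and systems with Bessel or Feller singularities, each in an arbitrary convex domain and with an arbitrary convex killing rate.

\begin{definition}
For a probability measure $\mu$ on $D$ put $\mu_t:=\Pr^\mu(X_t\in\cdot\mid T>t)$. We call $\mu$ a \emph{quasistationary distribution} (QSD) if $\mu_t=\mu$ for all $t$. Started from $\mu$, the process \emph{converges to} $\nu$ if $\mu_t(A)\to\nu(A)$ for all Borel sets $A$. It \emph{escapes to infinity} if $\mu_t(A)\to0$ for all bounded Borel sets $A$. A probability measure to which the process converges from every starting point is the \emph{Yaglom limit}.
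\end{definition}

Let $H$ be the Friedrichs extension of $-\frac12\Delta+V$ from $C_c^\infty(D)$. Write $k_t(x,y)$ for the kernel of $e^{-tH}$ and $\lambda_0:=\inf\operatorname{spec}(H)$. By Girsanov's theorem,
\begin{equation}\label{e:girsanov}
\Pr^x(X_t\in dy,\ T>t)=e^{U(x)}k_t(x,y)e^{-U(y)}\,dy .
\end{equation}

On the half-line, Hening and Kolb \cite{HK19} proved that certain absorption and $\lambda_0>0$ imply the existence of the Yaglom limit. Their theorem allows an exit boundary at $0$ and a natural boundary at $\infty$, under a regularity condition on the semigroup. It continues the work in \cite{M61,CMSM95,SE07,C09,KS12} and needs no spectral gap. The proof uses the eigenfunction expansion of an ordinary differential operator.

In higher dimensions there is no such expansion, and the cone of positive $\lambda_0$-harmonic functions can be infinite dimensional. By \eqref{e:girsanov}, even local convergence of $\mu_t$ requires ratios such as $k_t(x,y)/k_t(0,0)$ to converge. Davies \cite{D97} conjectured that they always do in the selfadjoint case. This is false in general \cite{K14,L26}, so some structure is needed. We show that convexity is enough. The proofs rest on the inequality
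\begin{equation}\label{e:cross}
k_t(x,y)\,k_t(x',y')\leq k_t(x,y')\,k_t(x',y)\,\exp\left(\frac{|x-x'|\,|y-y'|}{t}\right),
\end{equation}
which holds for all $t>0$ and all four points of $D$, whatever the convex domain and the convex potential.

\subsection{Main results}

The behaviour at infinity is governed by the recession cone
\[
\Gamma:=\{\xi\in\R^d:\ x+\xi\in D\text{ and }V(x+\xi)\leq V(x)\text{ for all }x\in D\}.
\]
It is a closed convex cone. We put
\[
\Gamma^+:=\{p\in\R^d:\ p\cdot\xi>0\text{ for all }\xi\in\Gamma\setminus\{0\}\},\qquad \lambda(v):=\lambda_0-\tfrac12|v|^2 .
\]
The first theorem concerns the operator $H$ alone.

\begin{theorem}\label{t:ratio}
Let $V$ be convex and bounded from below on $D$. For every $v\in\Gamma$ there is a positive log-concave function $h_v$ with $h_v(0)=1$ and $e^{-tH}h_v=e^{-\lambda(v)t}h_v$, and there is a function $\ve_v(t)$ tending to $0$ as $t\to\infty$, such that for all $t>0$ and $x,y\in D$
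\begin{equation}\label{e:main}
e^{-\eta|x|-|x|^2/2t}\,h_v(x)\leq\frac{k_t(x,y)}{k_t(0,y)}\leq e^{\eta|x|}\,h_v(x),\qquad \eta:=\Big|\frac yt-v\Big|+\ve_v(t).
\end{equation}
In particular Davies' conjecture holds: with $h:=h_0$, for all $s\in\R$ and $x,y\in D$,
\begin{equation}\label{e:davies}
\lim_{t\to\infty}\frac{k_{t+s}(x,y)}{k_t(0,0)}=e^{-\lambda_0s}h(x)h(y).
\end{equation}
\end{theorem}

If $\Gamma\neq\{0\}$, then $h$ is nondecreasing in the directions of $\Gamma$ and is not square integrable. In that case $\lambda_0$ is not an eigenvalue and there is no spectral gap.

Whenever $h_ve^{-U}$ is integrable, we write $\nu_v$ for the probability measure with density proportional to it. By \eqref{e:girsanov} this is a QSD.

\begin{theorem}\label{t:yaglom}
Suppose that Assumption \ref{a:convex} holds and that the initial distribution has bounded support.
\begin{itemize}
\item[i)] If $\int_Dhe^{-U}dx=\infty$, then $X$ escapes to infinity.
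\item[ii)] If $\int_De^{\ve|x|}\,\Pr^x(T>1)\,h(x)e^{-U(x)}dx<\infty$ for some $\ve>0$, then $he^{-U}$ is integrable and $X$ converges to $\nu_0$ in total variation.
\item[iii)] Let $U$ be convex. If $U(r\xi)\to\infty$ as $r\to\infty$ for every $\xi\in\Gamma\setminus\{0\}$, then ii) applies. Otherwise i) applies.
\end{itemize}
\end{theorem}

We obtain a complete description when the drift is asymptotically constant in the following sense.

\begin{assumption}\label{a:linear}
There is $a\in\R^d$ such that the functions $U(x)-a\cdot x$ and $e^{a\cdot x-U(x)}\Pr^x(T>1)$ are bounded from above on $D$.
\end{assumption}

This holds if $U(x)-a\cdot x$ is bounded. It also allows singular drifts, because $\Pr^x(T>1)$ is small near an exit boundary; see Section \ref{s:bessel}.

\begin{theorem}\label{t:class}
Suppose that Assumptions \ref{a:convex} and \ref{a:linear} hold, and let $\Lambda:=\{v\in\Gamma:a-v\in\Gamma^+\}$. For $v\in\Gamma$, the function $h_ve^{-U}$ is integrable if and only if $v\in\Lambda$. The QSDs are exactly the mixtures $\int\nu_v\,m(dv)$, where $m$ is a probability measure on $\Lambda$ under which $|v|$ is almost surely constant. The measure $m$ is unique.

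Consequently there is no QSD if $a\notin\Gamma+\Gamma^+$, there is exactly one if $\Gamma=\{0\}$, and there is a continuum in all other cases.
\end{theorem}

\begin{theorem}\label{t:attraction}
Suppose that Assumptions \ref{a:convex} and \ref{a:linear} hold. If $a\notin\Gamma^+$, then $X$ escapes to infinity from every initial distribution with bounded support. If $a\in\Gamma^+$, then $\nu_0$ is the Yaglom limit, and the following are equivalent for any initial distribution $\mu$.
\begin{itemize}
\item[a)] Started from $\mu$, the process converges to $\nu_0$.
\item[b)] $\lim_{t\to\infty}\frac1t\log\Pr^\mu(T>t)=-\lambda_0$.
\item[c)] $\int_Dh(x)e^{U(x)-\ve|x|}\,\mu(dx)<\infty$ for every $\ve>0$.
\end{itemize}
The convergence in a) then holds in total variation.
\end{theorem}

So QSDs exist when $a\in\Gamma+\Gamma^+$, while the Yaglom limit exists when $a\in\Gamma^+$. These conditions agree in dimension one and can differ in the plane (Section \ref{s:drift}). The process conditioned to survive forever exists in every case.

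\begin{theorem}\label{t:Q}
Suppose that Assumptions \ref{a:convex} and \ref{a:linear} hold, and let $v_*$ be the point of $\Gamma$ nearest to $-a$. For every $x\in D$ we have $\frac1t\log\Pr^x(T>t)\to-\lambda(v_*)$. For every $s>0$, the law of $(X_r)_{r\leq s}$ under $\Pr^x(\cdot\mid T>t)$ converges in total variation to that of the Markov process with transition density
\[
e^{\lambda(v_*)r}\,k_r(x,y)\,\frac{h_{v_*}(y)}{h_{v_*}(x)} .
\]
\end{theorem}

Finally, exact convexity is not required.

\begin{theorem}\label{t:perturb}
Let $V$ be convex and bounded from below on $D$, and let $\xi\in\Gamma$. Let $\tilde D\ni0$ be a connected open set with $D+\xi\subset\tilde D\subset D$. Let $\tilde V$ be a locally H\"older continuous function on $\tilde D$ such that $\tilde V(x+\xi)\leq V(x)$ for all $x\in D$, and $\tilde V\geq V$ outside a compact subset of $\tilde D$.
\begin{itemize}
\item[i)] The Dirichlet heat kernel of $\tilde H=-\frac12\Delta+\tilde V$ on $\tilde D$ satisfies
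\[
\tilde k_t(x,y)/\tilde k_t(0,0)\to\tilde h(x)\tilde h(y)
\]
for some positive function $\tilde h$.
\item[ii)] Suppose that $\tilde V$ is the potential of a killed diffusion on $\tilde D$ with drift $-\nabla\tilde U$, which satisfies Assumption \ref{a:linear} with $a\in\Gamma^+$. Then this diffusion has a Yaglom limit, with density proportional to $\tilde he^{-\tilde U}$.
\end{itemize}
\end{theorem}

\subsection{Comparison with existing results}

The general convergence theorems for multidimensional diffusions treat bounded domains \cite{P85}, operators with discrete spectrum \cite{CM10}, or processes with a Lyapunov function that forces exponential convergence \cite{CV23}. They rely on a principal eigenvalue, which is absent when $\Gamma\neq\{0\}$. In the absence of such an eigenvalue, the closest results concern cones and use their homogeneity. Garbit and Raschel \cite{GR14} found the survival asymptotics of Brownian motion with drift in a large class of cones, and Duraj \cite{Du14} obtained Yaglom limits for random walks in cones. For cones, the exponent in Theorem \ref{t:Q} is the one in \cite{GR14}.

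For Brownian motion with drift on the half-line, Theorem \ref{t:class} is due to Mart\'inez and San Mart\'in \cite{MSM94}. Theorem \ref{t:attraction} in that case is due to Mart\'inez, Picco and San Mart\'in \cite{MPSM98}, with the converse recorded by Tough \cite{T23}. See \cite{Y20} for other one-dimensional diffusions.

Davies' conjecture is known for selfadjoint operators with a unique positive solution at the bottom of the spectrum, and for some other classes; see \cite{ABJ02,P06}. Uniqueness fails in our setting, already for $V(x)=e^{-x}$ on $\R$. It is log-concavity that selects $h$.

The log-concavity of $k_t$ and of ground states is due to Brascamp and Lieb \cite{BL76}. For smooth, uniformly convex potentials on $\R^d$, Conforti and von Renesse \cite{CvR18} coupled bridges with different endpoints. Inequality \eqref{e:cross} corresponds to the degenerate case of their estimate, and we give a direct proof that allows boundaries. The use of a gradient of least norm in Section \ref{s:proofratio} is modelled on the asymptotics of contractions \cite{Pa71}. To our knowledge, Theorems \ref{t:ratio}--\ref{t:perturb} are new for $d\geq2$ in this generality.

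Our results do not contain the theorem of \cite{HK19}, which needs no convexity. We leave open the case between i) and ii) of Theorem \ref{t:yaglom} for general $U$, and the full domains of attraction of the QSDs other than $\nu_0$.

\subsection{Outline}
Section \ref{s:analytic} contains the heat kernel analysis, including the proofs of Theorem \ref{t:ratio} and Theorem \ref{t:perturb} i). Section \ref{s:yaglom} proves the probabilistic results and ends with applications.

\section{Analytic results}\label{s:analytic}

In this section $V$ is any convex function on $D$ that is bounded from below. The letters $c$ and $C$ denote positive constants that may change from line to line, unless they are explicitly fixed.

\subsection{Inequalities for the heat kernel}

Let $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and let $\beta$ be the Brownian bridge from $x$ to $y$ in time $t$. The Feynman--Kac formula reads
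\[
k_t(x,y)=g_t(x-y)F_t(x,y),\qquad F_t(x,y):=\E\left[e^{-\int_0^tV(\beta_s)ds};\ \beta_{[0,t]}\subset D\right].
\]
The kernel is positive, continuous and symmetric. We write $e^{-tH}f=\int_Dk_t(\cdot,y)f(y)dy$ for every $f\geq0$.

We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. We also use two standard inequalities; see \cite{BL76} and \cite[Chapters 4 and 5]{BGL14}. If a probability measure $\pi$ has density $e^{-\alpha|z|^2/2}$ times a log-concave function, and $\psi$ is $L$-Lipschitz, then
\begin{equation}\label{e:BL}
\operatorname{Var}_\pi(\psi)\leq\frac{L^2}{\alpha},\qquad \log\int e^\psi d\pi\leq\int\psi\,d\pi+\frac{L^2}{2\alpha}.
\end{equation}

Let $P$ be the set of slopes of the affine minorants of $V$ on $D$. Then
\begin{equation}\label{e:polar}
\Gamma=\{\xi:\ p\cdot\xi\leq0\text{ for all }p\in P\}.
\end{equation}
Indeed, if $\xi\in\Gamma$, then $V(n\xi)$ is bounded from above, so $p\cdot\xi\leq0$. Conversely, the supremum $\bar V$ of the affine minorants equals $V$ on $D$ and $+\infty$ outside $\bar D$. If $p\cdot\xi\leq0$ for all $p\in P$, then $\bar V(x+\xi)\leq\bar V(x)$. The open set $D+\xi$ therefore lies in $\bar D$, hence in $D$, and $\xi\in\Gamma$.

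\begin{proposition}\label{p:kernel}
The following hold.
\begin{itemize}
\item[i)] $F_t$, and hence $k_t$, is log-concave on $D\times D$.
\item[ii)] $F_t(x+\xi,y)\geq F_t(x,y)$ for $\xi\in\Gamma$.
\item[iii)] Inequality \eqref{e:cross} holds.
\item[iv)] $k_t(x,y)\leq Ce^{-\lambda_0t-|x-y|^2/2t}$ for all $t\geq1$ and $x,y\in D$.
\end{itemize}
\end{proposition}

\begin{proof}
Moving the starting point by $\xi$ adds $(1-s/t)\xi\in\Gamma$ to $\beta_s$. This proves ii).

For i) and iii) we first reduce to $D=\R^d$. The functions $V_m(x)=\inf_{z\in D}(V(z)+m|x-z|)$ are convex, Lipschitz and bounded from below. They increase to $V$ on $D$ and to $+\infty$ outside $\bar D$. A bridge that hits $\partial D$ almost surely leaves $\bar D$, because it crosses a supporting hyperplane at once. So the kernels for $V_m$ on $\R^d$ decrease to $k_t$ on $D\times D$. Both assertions pass to the limit, and we may assume that $V$ is finite on $\R^d$.

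For $\delta>0$ define
\[
q_1(x,y)=g_\delta(x-y),\qquad q_{j+1}(x,y)=\int g_\delta(x-z)e^{-\delta V(z)}q_j(z,y)\,dz .
\]
Then $q_j(x,y)/g_{j\delta}(x-y)=\E\exp(-\delta\sum_{i=1}^{j-1}V(\beta_{i\delta}))$, where $\beta$ has length $j\delta$. The bridge is an affine function of $(x,y)$ plus a centred Gaussian process. By Pr\'ekopa's theorem this quotient is log-concave in $(x,y)$. With $\delta=t/n$ we have $q_n\to k_t$ by bounded convergence, which proves i).

Fix $y,y'$ and put $\psi_j=\log q_j(\cdot,y)-\log q_j(\cdot,y')$. We claim that $\psi_j$ is Lipschitz with constant $|y-y'|/(j\delta)$. This is clear for $j=1$. Assume it for $j$, fix $x$, and for $0\leq\theta\leq1$ consider the probability measure
\[
\pi_\theta(dz)\ \propto\ g_\delta(x-z)\,e^{-\delta V(z)}\,q_j(z,y)^\theta\,q_j(z,y')^{1-\theta}\,dz .
\]
It satisfies \eqref{e:BL} with $\alpha=\frac1\delta+\frac1{j\delta}$. For a unit vector $n$, differentiation under the integral and the Cauchy--Schwarz inequality give
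\begin{align*}
n\cdot\nabla\psi_{j+1}(x)&=\frac1\delta\int n\cdot z\,(\pi_1-\pi_0)(dz)=\frac1\delta\int_0^1\operatorname{Cov}_{\pi_\theta}(n\cdot z,\psi_j)\,d\theta\\
&\leq\frac1{\delta\alpha}\,\frac{|y-y'|}{j\delta}=\frac{|y-y'|}{(j+1)\delta}.
\end{align*}
This proves the claim, and iii) follows in the limit.

For iv), let $z=(x+y)/2$. Symmetry and i) give $F_t(x,y)\leq F_t(z,z)$, so $k_t(x,y)\leq e^{-|x-y|^2/2t}k_t(z,z)$. By the spectral theorem,
\[
k_t(z,z)\leq e^{-\lambda_0(t-1)}\|k_{1/2}(z,\cdot)\|_2^2=e^{-\lambda_0(t-1)}k_1(z,z),
\]
and $k_1(z,z)\leq e^{-\inf V}$.
\end{proof}

For $\theta>0$ let $\Gamma_\theta:=\{x:\dist(x,\Gamma)\leq\theta|x|\}$. By compactness, for each $p\in\Gamma^+$ there are $\theta,c>0$ such that $p\cdot x\geq c|x|$ on $\Gamma_\theta$. Outside $\Gamma_\theta$ the kernel decays faster than any exponential.

\begin{lemma}\label{l:offcone}
For all $\theta,M>0$ there are $t_0$ and $C$ such that
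\[
k_t(x,y)\leq Ce^{-\lambda_0t-M|x|-|x-y|^2/4t},\qquad t\geq t_0,\quad x\in D\setminus\Gamma_\theta,\quad y\in D .
\]
\end{lemma}

\begin{proof}
By \eqref{e:polar} and compactness, there are finitely many $p_i\in P$ and $c>0$ such that $\max_ip_i\cdot x\geq c|x|$ outside $\Gamma_\theta$. Let $s=2M/c$. The Feynman--Kac formula gives, for each $i$,
\[
\int_Dk_s(x,z)dz\leq C\,\E\,e^{-\int_0^sp_i\cdot(x+B_r)dr}\leq Ce^{-sp_i\cdot x}.
\]
For $t\geq s+1$ we have $k_{t-s}\leq Ce^{-\lambda_0t}$, so $k_t(x,y)\leq Ce^{-\lambda_0t-2M|x|}$. Take the geometric mean with Proposition \ref{p:kernel} iv).
\end{proof}

\subsection{Comparison with a single solution}

For a positive log-concave function $f$ on $D$, define the probability density
\[
\pi^f_t(z):=\frac{k_t(0,z)f(z)}{e^{-tH}f(0)},\qquad\text{and put}\qquad f_{t,y}(x):=\frac{k_t(x,y)}{k_t(0,y)} .
\]
The next lemma says that $e^{-tH}f$ is nearly proportional to $k_t(\cdot,y)$ as soon as $\pi_t^f$ lies within distance $o(t)$ of $y$.

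\begin{lemma}\label{l:compare}
Let $x,y\in D$ and $\eta=\frac1t\int|z-y|\,\pi_t^f(z)dz$. Then
\[
-\eta|x|\leq\log\frac{e^{-tH}f(x)}{e^{-tH}f(0)}-\log f_{t,y}(x)\leq\eta|x|+\frac{|x|^2}{2t}.
\]
\end{lemma}

\begin{proof}
The middle term equals $\log\int e^\psi\pi_t^f$, where $\psi(z)=\log f_{t,z}(x)-\log f_{t,y}(x)$. By \eqref{e:cross}, $\psi$ is Lipschitz with constant $|x|/t$, and $\psi(y)=0$. Hence $|\int\psi\,\pi_t^f|\leq\eta|x|$. The lower bound is Jensen's inequality. The upper bound is \eqref{e:BL} with $\alpha=1/t$, which applies by Proposition \ref{p:kernel} i).
\end{proof}

\begin{lemma}\label{l:speed}
Let $\pi_t$ be probability densities on $\R^d$ and let $v\in\R^d$. Suppose that for every $\ve>0$, for all large $t$ and all $z$,
\[
\pi_t(z)\leq\exp\left(-\frac{|z-tv|^2}{4t}+\ve(|z|+t)\right).
\]
Then $\int|z/t-v|\,\pi_t(z)dz\to0$.
\end{lemma}

\begin{proof}
Put $u=z/t-v$. Given $\delta>0$, choose $\ve$ such that $\ve(|u|+|v|+1)\leq|u|^2/8$ for $|u|\geq\delta$. For large $t$ the integral is at most $\delta+t^d\int_{|u|\geq\delta}|u|e^{-t|u|^2/8}du$.
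\end{proof}

\subsection{Proof of Theorem \ref{t:ratio}}\label{s:proofratio}

\textbf{Step 1} (a log-concave solution). Exhaust $D$ by increasing bounded open convex sets $D_n\ni0$ with $\bar D_n\subset D$. Let $\phi_n$ be the principal Dirichlet eigenfunction of $-\frac12\Delta+V$ on $D_n$, with $\phi_n(0)=1$. The eigenvalues decrease to $\lambda_0$, and $\phi_n$ is log-concave \cite{BL76}. The potential is locally Lipschitz. By Harnack's inequality and elliptic estimates, a subsequence converges locally uniformly to a positive log-concave $h\in C^2(D)$ with $-\frac12\Delta h+Vh=\lambda_0h$.

Concavity and the bounds near $0$ give $\phi_n(x)\leq e^{C|x|}$ on $D_n$, uniformly in $n$. The heat kernels of $D_n$ increase to $k_t$. By dominated convergence, $e^{-tH}h=e^{-\lambda_0t}h$.

\textbf{Step 2} (subexponential growth). We show that for every $\ve>0$
\begin{equation}\label{e:subexp}
h(x)\leq C_\ve e^{\ve|x|}.
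\end{equation}
Let $p$ be the point of least norm in the closed convex hull of $\{\nabla\log h(x):x\in D\}$. Then $p\cdot\nabla\log h\geq|p|^2$, so $u=he^{-p\cdot x}$ satisfies
\[
-\tfrac12\Delta u+Vu=\left(\lambda_0+p\cdot\nabla\log h-\tfrac12|p|^2\right)u\geq\left(\lambda_0+\tfrac12|p|^2\right)u .
\]
Multiply by $\varphi^2/u$ with $\varphi\in C_c^\infty(D)$ and integrate by parts. This gives $\inf\operatorname{spec}(H)\geq\lambda_0+\frac12|p|^2$, so $p=0$. The function $\log h$ lies below each of its tangent planes. A convex combination of these planes has slope of norm at most $\ve$, and \eqref{e:subexp} follows.

\textbf{Step 3} (the case $v=0$). By \eqref{e:subexp} and Proposition \ref{p:kernel} iv), we have $\pi_t^h(z)\leq C_\ve e^{-|z|^2/2t+\ve|z|}$ for $t\geq1$. By Lemma \ref{l:speed},
\[
\ve_0(t):=\frac1t\int|z|\,\pi^h_t(z)dz\to0 .
\]
Lemma \ref{l:compare} with $f=h$ now gives \eqref{e:main} for $v=0$. Hence
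\[
\frac{k_t(z,y)}{k_t(0,0)}=f_{t,y}(z)f_{t,0}(y)\to h(z)h(y),
\]
with a bound $Ce^{|z|}$ for fixed $y$ and large $t$. Applying $e^{-sH}$ in $z$ proves \eqref{e:davies} for $s\geq0$, and the case $s<0$ follows. In particular
\begin{equation}\label{e:rate}
k_t(0,0)=e^{-\lambda_0t+o(t)}.
\end{equation}

\textbf{Step 4} (limit points for general $v$). Fix $v\in\Gamma$. Consider sequences $t_n\to\infty$ and $y_n\in D$ with $y_n/t_n\to v$, for instance $y_n=t_nv$. By Step 3 the concave functions $\log f_{t_n,y_n}$ are locally uniformly bounded, so a subsequence converges locally uniformly. Let $\cF$ be the set of all limits of $f_{t_n,y_n}$ obtained in this way. By Step 3 and Proposition \ref{p:kernel} ii), every $f\in\cF$ is log-concave and satisfies
\begin{equation}\label{e:F1}
he^{-|v||x|}\leq f\leq he^{|v||x|},\qquad f(x+\xi)\geq e^{v\cdot\xi}f(x)\quad(\xi\in\Gamma).
\end{equation}
For $r>0$ we have
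\[
|v||x+rv|\leq\frac{|x+rv|^2}{2r}+\frac{r|v|^2}2=\frac{|x|^2}{2r}+v\cdot x+r|v|^2 .
\]
Together with \eqref{e:subexp} and \eqref{e:F1}, this gives for every $\delta>0$
\[
f(x)\leq e^{-r|v|^2}f(x+rv)\leq C_\delta\exp\left(v\cdot x+\delta|x|+\delta r|v|+\frac{|x|^2}{2r}\right).
\]
Take $r=|x|/\sqrt\delta$. We find that for every $\ve>0$, uniformly in $f\in\cF$,
\begin{equation}\label{e:F2}
f(x)\leq C_\ve e^{v\cdot x+\ve|x|},\qquad k_t(0,z)f(z)\leq C_\ve e^{-\lambda(v)t-|z-tv|^2/2t+\ve|z|},
\end{equation}
the second bound holding for $t\geq1$.

For a lower bound, Proposition \ref{p:kernel} ii) gives
\begin{equation}\label{e:shift}
k_t(0,z+tv)\geq k_t(0,z)\,e^{-v\cdot z-t|v|^2/2}.
\end{equation}
By \eqref{e:F1} and Jensen's inequality,
\begin{equation}\label{e:F3}
\begin{split}
e^{-tH}f(0)&\geq\int_Dk_t(0,z+tv)f(z+tv)\,dz\\
&\geq e^{-\lambda(v)t}\int e^{-2|v||z|}\,\pi_t^h(z)dz\geq e^{-\lambda(v)t-2|v|t\ve_0(t)}.
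\end{split}
\end{equation}
From \eqref{e:F2}, \eqref{e:F3} and Lemma \ref{l:speed} we obtain
\[
\ve_v(t):=\sup_{f\in\cF}\int|z/t-v|\,\pi_t^f(z)dz\to0 .
\]

\textbf{Step 5} (uniqueness of the limit). Let $f=\lim f_{t_n,y_n}\in\cF$ and fix $t>0$. Along a subsequence, $f_{t_n-t,y_n}$ converges to some $f^*\in\cF$, and these functions are bounded by $Ce^{C|x|}$. The Chapman--Kolmogorov equation and dominated convergence give
\begin{equation}\label{e:pull}
f=\frac{e^{-tH}f^*}{e^{-tH}f^*(0)} .
\end{equation}
By Lemma \ref{l:compare}, $|\log f(x)-\log f_{t,tv}(x)|\leq\ve_v(t)|x|+|x|^2/2t$. Thus $f=\lim_{t\to\infty}f_{t,tv}$, and $\cF$ consists of a single function $h_v$. For $v=0$ it is $h$.

Now \eqref{e:pull} reads $e^{-tH}h_v=\gamma(t)h_v$, where $\gamma(t+s)=\gamma(t)\gamma(s)$. By \eqref{e:F2} and \eqref{e:F3}, $\frac1t\log\gamma(t)\to-\lambda(v)$, so $\gamma(t)=e^{-\lambda(v)t}$. Finally, Lemma \ref{l:compare} with $f=h_v$ gives \eqref{e:main}. \qed

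\medskip

By \eqref{e:cross}, $|\log h_v(x)-\log h_{v'}(x)|\leq|v-v'||x|$, so $h_v$ is continuous in $v$. We also record its decay.

\begin{corollary}\label{c:decay}
Let $v\in\Gamma$.
\begin{itemize}
\item[i)] For all $\theta,M>0$ we have $h_v(x)\leq Ce^{-M|x|}$ on $D\setminus\Gamma_\theta$.
\item[ii)] If $p-v\in\Gamma^+$, then $h_v(x)e^{-p\cdot x}\leq Ce^{-c|x|}$ on $D$. If $p-v\notin\Gamma^+$, then $h_ve^{-p\cdot x}$ is not integrable.
\end{itemize}
\end{corollary}

\begin{proof}
Insert Lemma \ref{l:offcone}, with $M+|v|+1$ in place of $M$, and the bound $h_v\leq Ce^{(|v|+1)|x|}$ into $h_v=e^{\lambda(v)t_0}e^{-t_0H}h_v$. This gives i).

If $p-v\in\Gamma^+$, use \eqref{e:F2} on a narrow cone $\Gamma_\theta$ and i) outside it. Otherwise $(p-v)\cdot\xi\leq0$ for some $\xi\in\Gamma\setminus\{0\}$. By \eqref{e:F1}, $h_ve^{-p\cdot x}$ is then nondecreasing in the direction $\xi$.
\end{proof}

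\subsection{Invariant functions of exponential type}

\begin{proposition}\label{p:rep}
Let $u:D\to(0,\infty)$ satisfy $e^{-tH}u=e^{-\lambda t}u$ for all $t>0$. Suppose that $\int_Due^{-A|x|}dx<\infty$ for some $A>0$. Then $u=\int h_v\,m(dv)$ for a unique finite measure $m$ on $\Gamma$, and $\lambda(v)=\lambda$ for $m$-almost every $v$.
\end{proposition}

\begin{proof}
Normalize $u(0)=1$. Let $m_t$ be the image of the probability measure $e^{\lambda t}k_t(0,y)u(y)dy$ under $y\mapsto y/t$. Invariance means that
\begin{equation}\label{e:mix}
u(x)=\int f_{t,tz}(x)\,m_t(dz).
\end{equation}
Fix $b>0$. If $R$ is large, Proposition \ref{p:kernel} iv) gives $e^{b|y|/t+\lambda t}k_t(0,y)\leq Ce^{-A|y|}$ for $t\geq1$ and $|y|\geq Rt$. Hence $\sup_{t\geq1}\int e^{b|z|}m_t(dz)<\infty$. Lemma \ref{l:offcone} with $M$ large shows that $m_t\{z\notin\Gamma_\theta,\ |z|>\delta\}\to0$ for all $\theta,\delta>0$. So $m_t$ converges weakly along a subsequence to a probability measure $m$ on $\Gamma$.

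By \eqref{e:main}, $f_{t,tz}(x)\to h_v(x)$ as $t\to\infty$ and $z\to v\in\Gamma$. Moreover $f_{t,tz}(x)\leq h(x)e^{(|z|+\ve_0(t))|x|}$, which is uniformly integrable. Passing to the limit in \eqref{e:mix} gives $u=\int h_v\,m(dv)$. Applying $e^{-sH}$ and evaluating at $0$ gives $\int e^{-\lambda(v)s}m(dv)=e^{-\lambda s}$ for all $s>0$. Hence $\lambda(v)=\lambda$ almost everywhere.

For uniqueness, let $u=\int h_v\,m'(dv)$. Again $\lambda(v)=\lambda$ almost everywhere, so $m_t$ is the $m'$-mixture of the rescaled measures $\pi_t^{h_v}$. These converge to $\delta_v$, because $\ve_v(t)\to0$. Thus $m_t\to m'$, and $m'=m$.
\end{proof}

\subsection{Non-convex perturbations}\label{s:perturb}

\begin{proof}[Proof of Theorem \ref{t:perturb} i)]
Adding a constant to $V$ and $\tilde V$, we may assume $\lambda_0=0$. Write $\tilde V=\hat V-W$, where $\hat V=\max(V,\tilde V)$. Then $W\geq0$ is continuous with compact support in $\tilde D$. Let $\hat H$ and $\hat k$ correspond to $\hat V$ on $\tilde D$. Extend all kernels by zero. The Feynman--Kac formula gives
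\begin{equation}\label{e:sandwich}
k_t(x-\xi,y-\xi)\leq\hat k_t(x,y)\leq k_t(x,y).
\end{equation}

\textbf{Step 1} (the operator $\hat H$). Let $h^\xi=h(\cdot-\xi)$ on $D+\xi$ and $h^\xi=0$ elsewhere. Then $h^\xi\leq h$ by \eqref{e:F1}, and $h^\xi\leq e^{-s\hat H}h^\xi\leq e^{-sH}h^\xi$ by \eqref{e:sandwich}. So $e^{-sH}h^\xi$ increases to an invariant function bounded by $h$. By Proposition \ref{p:rep} this function is $\gamma h$ with $\gamma\leq1$. Since $\gamma h\geq h^\xi$, we have $h(n\xi)\leq\gamma h((n+1)\xi)$ for all $n$. By \eqref{e:subexp} this forces $\gamma=1$. Therefore
\[
0\leq e^{-s\hat H}(h-h^\xi)\leq h-e^{-sH}h^\xi\to0 .
\]
Hence $e^{-s\hat H}h$ decreases and $e^{-s\hat H}h^\xi$ increases to the same function $\hat h$. It is positive because $\tilde D$ is connected.

Now write
\[
\hat k_{t+2s}(x,y)=\iint\hat k_s(x,z)\,\hat k_t(z,z')\,\hat k_s(z',y)\,dz\,dz'
\]
and apply \eqref{e:sandwich} to the middle factor. By \eqref{e:davies} and log-concavity, $k_t(z,z')/k_t(0,0)\leq e^{C(|z|+|z'|)}$ for large $t$. So every limit point of $\hat k_t(x,y)/k_t(0,0)$ lies between
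\[
e^{-s\hat H}h^\xi(x)\,e^{-s\hat H}h^\xi(y)\qquad\text{and}\qquad e^{-s\hat H}h(x)\,e^{-s\hat H}h(y).
\]
Letting $s\to\infty$ gives
\begin{equation}\label{e:hat}
\hat k_t(x,y)/k_t(0,0)\to\hat h(x)\hat h(y).
\end{equation}
By interior parabolic estimates the convergence is locally uniform on $\tilde D\times\tilde D$.

\textbf{Step 2} (an equation for the limit points). Let $\tilde\lambda=\inf\operatorname{spec}(\tilde H)$. For a selfadjoint operator one has
\[
\tilde k_{t+s}(x,y)/\tilde k_t(x,y)\to e^{-\tilde\lambda s}\quad\text{for all }x,y,s;
\]
see \cite{D97} and \cite[Section 2]{P06}. Fix $y$ and put $u_t=\tilde k_t(\cdot,y)/\tilde k_t(0,y)$. By the parabolic Harnack inequality, every sequence $t_n\to\infty$ has a subsequence along which
\[
\tilde k_{t_n-s}(x,y)/\tilde k_{t_n}(0,y)\to e^{\tilde\lambda s}u(x)
\]
locally uniformly in $(s,x)$. Here $u$ is positive and continuous, with $u(0)=1$.

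Duhamel's formula reads
\[
\tilde k_t(x,y)=\hat k_t(x,y)+\int_0^t\!\!\int\hat k_s(x,z)W(z)\tilde k_{t-s}(z,y)\,dz\,ds .
\]
Divide by $\tilde k_t(0,y)$ and write $u_t=I_{t,M}+J_{t,M}$ for $t>M$, where $I_{t,M}$ is the part of the integral with $s\leq M$. Then $J_{t,M}(0)\leq1$. Also $J_{t,M}/J_{t,M}(0)$ is an average of the functions $\hat k_s(\cdot,z)/\hat k_s(0,z)$, over $s\geq M$ and $z$ in the compact set $\{y\}\cup\operatorname{supp}W$. Let $n\to\infty$ and then $M\to\infty$. By \eqref{e:hat},
\begin{equation}\label{e:fixed}
u=G(Wu)+b\hat h\quad\text{for some }b\geq0,\qquad G:=\int_0^\infty e^{\tilde\lambda s}e^{-s\hat H}ds .
\end{equation}

The same decomposition gives a global bound. Given $\ve>0$, fix $M$ so large that \eqref{e:main}, \eqref{e:sandwich} and \eqref{e:hat} yield $J_{t,M}\leq Che^{\ve|x|}$. The Gaussian bound on $\hat k_s$ gives $I_{t,M}\leq Ce^{-|x|^2/4M}$. So for large $t$
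\begin{equation}\label{e:dom}
u_t(x)\leq C\left(h(x)e^{\ve|x|}+e^{-|x|^2/4M}\right).
\end{equation}

\textbf{Step 3} (uniqueness). Let $u^{(1)},u^{(2)}$ be positive continuous solutions of \eqref{e:fixed}, equal to $1$ at the origin, with constants $b_1\geq b_2\geq0$. Put $\varphi=u^{(2)}-(b_2/b_1)u^{(1)}$, with the convention $0/0=1$. Then $\varphi=G(W\varphi)$, so $|\varphi|\leq G(W|\varphi|)$. The kernel of $G$ is symmetric and positive, so
\[
\int Wu^{(1)}|\varphi|\leq\int W|\varphi|\,G(Wu^{(1)})=\int W|\varphi|\,(u^{(1)}-b_1\hat h).
\]
If $b_1>0$, this forces $W\varphi=0$. If $b_1=0$, then $W\not\equiv0$ and equality holds, so $W\varphi$ has constant sign. Then $0=\varphi(0)=G(W\varphi)(0)$ again gives $W\varphi=0$. In both cases $\varphi=0$, and $u^{(1)}=u^{(2)}$ by the normalization.

Equation \eqref{e:fixed} does not involve $y$. Hence $u_t$ converges to a function $\tilde h$ that does not depend on $y$. The assertion follows from the symmetry of $\tilde k_t$.
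\end{proof}

\section{Yaglom limits}\label{s:yaglom}

We return to the diffusion \eqref{e:sde}. Since $(-\frac12\Delta+V)e^{-U}=\kappa e^{-U}\geq0$, we have $\lambda_0\geq0$. Put
\[
S_t(x):=\Pr^x(T>t),\qquad w:=e^{-U}S_1 .
\]
By \eqref{e:girsanov}, the killed process carries the measure $fe^{-U}dy$ to $(e^{-tH}f)e^{-U}dy$ in time $t$. Moreover
\begin{equation}\label{e:w}
\int_D(e^{-H}f)\,e^{-U}=\int_Dfw,\qquad S_{t+1}(x)=e^{U(x)}\int_Dk_t(x,y)w(y)dy .
\end{equation}
We fix a closed ball $N\subset D$ centred at $0$, of radius at most $1$. By \eqref{e:main}, $k_t(0,z)\geq ck_t(0,0)$ for $z\in N$ and large $t$.

\subsection{Convergence and escape}

\begin{lemma}\label{l:tv}
Let $v\in\Gamma$ and suppose that $\int_De^{\ve|y|}h_vw\,dy<\infty$. Then $h_ve^{-U}$ is integrable. If $\eta=|x/t-v|+\ve_v(t)\leq\ve/2$, then
\[
\left\|\Pr^x(X_{t+1}\in\cdot\mid T>t+1)-\nu_v\right\|_{TV}\leq C\left(\eta+\tfrac1t\right),
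\]
with $C$ independent of $x$ and $t$.
\end{lemma}

\begin{proof}
By \eqref{e:w}, $\int h_ve^{-U}=e^{\lambda(v)}\int h_vw<\infty$. The conditioned law has density proportional to $(e^{-H}f_{t,x})e^{-U}$. By \eqref{e:main},
\[
|f_{t,x}(y)-h_v(y)|\leq h_v(y)\left(\eta|y|+\frac{|y|^2}{2t}\right)e^{\eta|y|}.
\]
Therefore
\[
\int\left|e^{-H}f_{t,x}-e^{-\lambda(v)}h_v\right|e^{-U}\leq\int|f_{t,x}-h_v|\,w\leq C\left(\eta+\tfrac1t\right).
\]
Normalizing gives the result.
\end{proof}

Thus $\nu_v$ is the limit of the conditioned law when the starting point recedes with velocity $v$.

\begin{proof}[Proof of Theorem \ref{t:yaglom}]
The conditioned law under $\Pr^\mu$ is a mixture of the conditioned laws under $\Pr^x$. It is therefore enough to prove the limits uniformly for $x$ in a bounded set. Part ii) is then Lemma \ref{l:tv} with $v=0$.

For i), let $I(R)=\int_{D\cap\{|y|\leq R\}}he^{-U}$. By \eqref{e:main} with $t=1$, we have $h\leq Ck_1(0,\cdot)$ on bounded sets. So $I(R)<\infty$ by \eqref{e:girsanov}. The conditioned law has density proportional to $f_{t,x}e^{-U}$, and \eqref{e:main} gives for $R<R'$
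\[
\Pr^x(|X_t|\leq R\mid T>t)\leq(1+o(1))\,\frac{I(R)}{I(R')} .
\]
Let $t\to\infty$ and then $R'\to\infty$.

For iii), suppose first that $U(r\xi)\to\infty$ for every $\xi\in\Gamma\setminus\{0\}$. For each such $\xi$, some tangent plane of $U$ has positive slope in the direction $\xi$. By compactness, $U\geq c|x|-C$ on $D\cap\Gamma_\theta$ for some $\theta>0$. Also $U\geq-C(1+|x|)$ on all of $D$. By \eqref{e:subexp} and Corollary \ref{c:decay} i), $he^{-U}$ decays exponentially, so ii) applies.

Otherwise $U(r\xi)$ is bounded from above for some $\xi\in\Gamma\setminus\{0\}$. By convexity $U$ is bounded from above on the tube $\frac12N+\R_+\xi$. On this tube $h\geq c$ by \eqref{e:F1}, so i) applies.
\end{proof}

\subsection{Classification of the quasistationary distributions}

Assumption \ref{a:linear} says that
\begin{equation}\label{e:B}
e^{U(x)}\leq Ce^{a\cdot x},\qquad w(x)\leq Ce^{-a\cdot x}.
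\end{equation}

\begin{proof}[Proof of Theorem \ref{t:class}]
If $v\in\Lambda$, then $h_vw$ decays exponentially, by \eqref{e:B} and Corollary \ref{c:decay} ii). So Lemma \ref{l:tv} applies and $h_ve^{-U}$ is integrable. If $v\in\Gamma\setminus\Lambda$, then $h_ve^{-U}\geq ch_ve^{-a\cdot x}$ is not integrable. The measure $\nu_v$ loses mass at rate $\lambda(v)$. Hence every mixture with $|v|$ constant is a QSD.

Conversely, let $\nu$ be a QSD. By the Markov property, $\Pr^\nu(X_t\in\cdot,\,T>t)=e^{-\lambda t}\nu$ for some $\lambda\geq0$. By \eqref{e:girsanov}, $\nu$ has a density $ue^{-U}$ with $e^{-tH}u=e^{-\lambda t}u$ almost everywhere. By \eqref{e:B}, $\int ue^{-|a||x|}<\infty$. So $e^{-tH}u$ is finite, positive and continuous, and $u$ has a version that satisfies the identity everywhere.

Proposition \ref{p:rep} gives a unique representation $u=\int h_v\,m'(dv)$, and $|v|$ is constant under $m'$. Since $\int ue^{-U}=1$, the measure $m'$ is carried by $\Lambda$. Take $m(dv)=(\int h_ve^{-U})\,m'(dv)$.

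The set $\Lambda$ is relatively open in $\Gamma$, and it is non-empty exactly when $a\in\Gamma+\Gamma^+$. This gives the last assertion.
\end{proof}

\subsection{The domain of attraction}

\begin{proof}[Proof of Theorem \ref{t:attraction}]
If $a\notin\Gamma^+$, then $0\notin\Lambda$ and Theorem \ref{t:yaglom} i) applies. Assume from now on that $a\in\Gamma^+$. Then Lemma \ref{l:tv} holds with $v=0$, and $\nu_0$ is the Yaglom limit.

\textbf{Step 1} (a) implies b), and b) implies c)). Under a),
\[
\frac{\Pr^\mu(T>t+1)}{\Pr^\mu(T>t)}=\int S_1\,d\mu_t\to e^{-\lambda_0},
\]
which gives b). Next restrict the second integral in \eqref{e:w} to $N$, and use \eqref{e:main} and \eqref{e:rate}. We get
\begin{equation}\label{e:lower}
S_{t+1}(x)\geq e^{-\lambda_0t-o(t)}\,h(x)e^{U(x)}\,e^{-o(1)|x|-|x|^2/2t},
\end{equation}
where the error terms do not depend on $x$. Under b) it follows that
\[
\int_{|x|\leq\ve t}he^U\,d\mu\leq e^{\ve^2t/2+o(t)} .
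\]
So the integral over $\{|x|\leq R\}$ is at most $e^{\ve R/2+o(R)}$, and c) holds.

\textbf{Step 2} (reduction). Assume c) and fix $\delta\in(0,1)$. We will show that
\begin{equation}\label{e:far}
\limsup_{t\to\infty}\frac1t\log\int_{|x|\geq\delta t}S_{t+1}\,d\mu<-\lambda_0 .
\end{equation}
By \eqref{e:lower}, the starting points with $|x|\geq\delta t$ then have vanishing weight in $\mu_{t+1}$. For small $\delta$, Lemma \ref{l:tv} puts the conditioned laws from all other starting points within $C\delta+o(1)$ of $\nu_0$. So \eqref{e:far} implies a), in total variation.

\textbf{Step 3} (three estimates). There is a narrow cone $\Gamma_{\theta_0}$ on which $a\cdot y\geq c_0|y|$, with $0<c_0<1$. Use Proposition \ref{p:kernel} iv) for $y$ in this cone, and Lemma \ref{l:offcone} with the variables exchanged for $y$ outside it. For large $t$ we obtain
\begin{equation}\label{e:est1}
k_t(x,y)w(y)\leq Ce^{-\lambda_0t-|x-y|^2/4t-c_0|y|}.
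\end{equation}
Splitting the integral at $|y|=|z|/2$ shows that there is $c_1=c_1(\delta)>0$ with
\begin{equation}\label{e:est2}
\int e^{-|z-y|^2/8t-c_0|y|}\,dy\leq Ce^{-4c_1|z|},\qquad|z|\geq\delta t/2 .
\end{equation}

For $x\in D$ let $\xi$ be the point of $\Gamma$ nearest to $x$, and put $r=|x-\xi|$. For $z\in N$, inequality \eqref{e:cross} gives
\[
k_t(x,y)\,k_t(\xi,z+\xi)\leq k_t(x,z+\xi)\,k_t(\xi,y)\,e^{r(|y-\xi|+1)/t}.
\]
By Proposition \ref{p:kernel} ii), $k_t(\xi,z+\xi)\geq k_t(0,z)\geq ck_t(0,0)$. Since $h\geq c$ on $N+\xi$, we also have $\int_Nk_t(x,z+\xi)dz\leq Ce^{-\lambda_0t}h(x)$. Integrating over $z$ and using \eqref{e:rate}, we find, uniformly in $x$ and $y$,
\begin{equation}\label{e:est3}
k_t(x,y)\leq e^{o(t)}\,h(x)\,k_t(\xi,y)\,e^{r(|y-\xi|+1)/t}.
\end{equation}

\textbf{Step 4} (proof of \eqref{e:far}). Fix $\theta\in(0,\delta/2]$ with $2\theta^2\leq c_1\delta$. Let $|x|\geq\delta t$. There are three cases.

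\emph{Case 1: $h(x)\geq e^{-c_1|x|}$.} By \eqref{e:w}, \eqref{e:est1} and \eqref{e:est2},
\begin{equation}\label{e:good}
S_{t+1}(x)\leq e^{-\lambda_0t+o(t)}\,h(x)e^{U(x)-c_1|x|}.
\end{equation}

\emph{Case 2: $r\leq\theta t$.} Then $|\xi|\geq|x|/2\geq\delta t/2$, and $r|y-\xi|/t\leq|y-\xi|^2/8t+2\theta^2t$. Combine \eqref{e:est3} with \eqref{e:est1} and \eqref{e:est2}, both taken at the point $\xi$. This gives
\[
S_{t+1}(x)\leq e^{-\lambda_0t+o(t)}\,h(x)e^{U(x)}\,e^{2\theta^2t-2c_1|x|},
\]
so \eqref{e:good} holds again.

In both cases $e^{-c_1|x|}\leq e^{-c_1\delta t/2}e^{-c_1|x|/2}$. By c), these points contribute at most $e^{-(\lambda_0+c_1\delta/2)t+o(t)}$ to the integral in \eqref{e:far}.

\emph{Case 3: $h(x)<e^{-c_1|x|}$ and $r>\theta t$.} We claim that for every $M>0$, uniformly over such $x$ and for large $t$,
\begin{equation}\label{e:diag}
k_t(x,x)\leq C_Me^{-Mt}.
\end{equation}
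Put $\theta'=c_1\theta/(M+1)$. If $r>\theta'|x|$, the claim follows from Lemma \ref{l:offcone} with the parameters $\theta'$ and $M/\delta$. If $r\leq\theta'|x|$, let $s=r/\theta>t$. Then $c_1|x|\geq(M+1)s$, and \eqref{e:est3} at time $s$ with $y=x$ gives
\[
k_s(x,x)\leq e^{s}h(x)\leq e^{-Ms}.
\]
The function $t\mapsto k_t(x,x)$ is log-convex by the spectral theorem, and $k_1(x,x)\leq C$. Interpolating between the times $1$ and $s$ proves \eqref{e:diag}.

Now $k_t(x,y)\leq(k_t(x,x)k_t(y,y))^{1/2}\leq C_Me^{-Mt/2}$. Taking the geometric mean with Proposition \ref{p:kernel} iv) gives $k_t(x,y)\leq C_Me^{-Mt/4-|x-y|^2/4t}$. By \eqref{e:B}, $e^{U(x)}w(y)\leq Ce^{|a||x-y|}$. Hence $S_{t+1}(x)\leq C_Me^{(C_0-M/4)t}$, where $C_0$ depends only on $a$ and $d$. Choosing $M>4(C_0+\lambda_0)$ completes the proof of \eqref{e:far}.
\end{proof}

\subsection{The $Q$-process}

\begin{proof}[Proof of Theorem \ref{t:Q}]
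By \eqref{e:main}, a change of origin multiplies $h_v$ by a constant. So we may take $x=0$. Write $v=v_*$. The properties of the projection onto a cone give
\[
a\cdot v=-|v|^2,\qquad(a+v)\cdot\xi\geq0\quad(\xi\in\Gamma),\qquad|a+v|\leq|a| .
\]
By \eqref{e:girsanov}, \eqref{e:B}, \eqref{e:shift} and \eqref{e:rate},
\begin{equation}\label{e:Qlower}
S_t(0)\geq c\int_Nk_t(0,z+tv)e^{-a\cdot(z+tv)}dz\geq e^{-\lambda(v)t-o(t)}.
\end{equation}
For $y\in\Gamma_\theta$ we have $-a\cdot y\leq v\cdot y+\theta|a||y|$, and we use Proposition \ref{p:kernel} iv). For $y\notin\Gamma_\theta$ we use Lemma \ref{l:offcone} with $M>|a|+|v|$. For every $\theta>0$ and large $t$, this gives
\begin{equation}\label{e:Qupper}
k_t(0,y)w(y)\leq C_\theta\,e^{-\lambda(v)t-|y-tv|^2/4t+\theta|a||y|},\qquad y\in D.
\end{equation}
Together with \eqref{e:w} and \eqref{e:Qlower}, this proves that $\frac1t\log S_t(0)\to-\lambda(v)$.

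Under $\Pr^0(\cdot\mid T>t+1)$, the density of $X_t$ is proportional to $k_t(0,y)w(y)$. By \eqref{e:Qlower}, \eqref{e:Qupper} and Lemma \ref{l:speed}, $X_t/t\to v$ in probability.

Let $\mathbb K$ be Wiener measure on $[0,s]$, restricted to the paths $\omega$ in $D$ and weighted by $\exp(-\int_0^sV(\omega_r)dr)$. Given $X_t=y$ and $T>t+1$, the law of $(X_r)_{r\leq s}$ has density
\[
\frac{f_{t-s,y}(\omega_s)}{e^{-sH}f_{t-s,y}(0)}
\]
with respect to $\mathbb K$. By \eqref{e:main} and dominated convergence, this tends to $e^{\lambda(v)s}h_v(\omega_s)$ in $L^1(\mathbb K)$ as $t\to\infty$ and $y/t\to v$. The limit is the density of the stated Markov process. Averaging over $y$ finishes the proof.
\end{proof}

\subsection{Yaglom limits for perturbed diffusions}

\begin{proof}[Proof of Theorem \ref{t:perturb} ii)]
Let $u_t$ be as in Section \ref{s:perturb}, with $y$ the starting point. It is unchanged by adding a constant to the potential. We have $u_t\to\tilde h$ pointwise, with the bound \eqref{e:dom}. Dominated convergence gives $e^{-s\tilde H}\tilde h=e^{-\tilde\lambda s}\tilde h$.

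Let $\tilde w$ be the analogue of $w$, so that $\tilde w\leq Ce^{-a\cdot x}$. By Corollary \ref{c:decay} ii), the right-hand side of \eqref{e:dom} is integrable against $\tilde w$ when $\ve$ is small. Hence $\int|u_t-\tilde h|\,\tilde w\to0$. As in Lemma \ref{l:tv}, the conditioned law converges in total variation to the normalization of $\tilde he^{-\tilde U}$.
\end{proof}

\subsection{Applications to Brownian motion with drift}\label{s:drift}

Let $U(x)=a\cdot x$ and $\kappa=0$. Then $V=|a|^2/2$ and $\Gamma$ is the recession cone of $D$. Theorems \ref{t:class}--\ref{t:Q} apply to every convex domain. In particular, the Yaglom limit exists if and only if $a\cdot\xi>0$ for every direction $\xi$ of a half-line contained in $D$.

Suppose that this condition holds and that $D$ is unbounded. Then $D$ contains no line, so $D+\xi$ avoids any given compact set for a suitable $\xi\in\Gamma$. By Theorem \ref{t:perturb}, the Yaglom limit survives the addition of any smooth compactly supported function to $U$. It also survives the removal of a compact obstacle that leaves the domain connected. The same theorem covers the domains $\{x_d>\phi(x_1,\dots,x_{d-1})\}$ where $\phi$ is continuous and differs from a convex function by a bounded amount.

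The one-dimensional picture does not carry over to the plane. Let $D$ be the wedge $\{x_2>|x_1|/2\}$ and let $a=(1,1)$. Then $\lambda_0=1$ and $\Gamma^+=\{p_2>2|p_1|\}$. Here $v_*=(-2,1)/5$, so the survival probability decays at rate $9/10$ and absorption is certain. Since $a\notin\Gamma^+$, the process escapes to infinity from every starting point. Since $(1,3/4)\in\Lambda$, there is nevertheless a continuum of QSDs. None of them has maximal absorption rate, because $\Lambda$ is relatively open in $\Gamma$ and does not contain $0$.

\subsection{Applications to Bessel processes and population dynamics}\label{s:bessel}

Let $D$ be any open convex subset of $(0,\infty)^d$, let $\kappa\geq0$ be convex, and let $\alpha_i,c_i\geq0$. The normalization $0\in D$ plays no role here.

First take the drift $-(c_i+\alpha_i/x_i)$ in the $i$-th coordinate. The face $\{x_i=0\}$ is of exit type when $\alpha_i\geq1/2$. The potential
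\[
V=\sum_i\left(\frac{c_i^2}2+\frac{c_i\alpha_i}{x_i}+\frac{\alpha_i(\alpha_i+1)}{2x_i^2}\right)+\kappa
\]
is convex. Each coordinate is dominated by a Bessel process with drift $-\alpha_i/x$. Started from $x_i$, this process hits $0$ at a time distributed as $x_i^2/2$ divided by a Gamma variable with parameter $\alpha_i+\frac12$. Hence
\begin{equation}\label{e:bessel}
\Pr^x(T>1)\leq C\prod_i\min\left(1,x_i^{2\alpha_i+1}\right),
\end{equation}
and $w(x)\leq C\exp(-\sum_ic_ix_i)$. If all $c_i$ are positive, then \eqref{e:subexp} and Theorem \ref{t:yaglom} ii) show that the Yaglom limit exists.

For $\alpha_i=1/2$ the variables $Z^i=(X^i)^2/4$ solve
\[
dZ^i_t=-c_i\sqrt{Z^i_t}\,dt+\sqrt{Z^i_t}\,dB^i_t .
\]
They model $d$ populations, observed until the first extinction, the first catastrophe (which occurs at rate $\kappa$), or the first exit from $D$. The conditioning couples the populations through $D$ and $\kappa$.

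Finally, replace $\alpha_i/x_i$ by $\alpha_i\coth x_i$. Up to a constant, the potential becomes
\[
\sum_i\left(c_i\alpha_i\coth x_i+\frac{\alpha_i(\alpha_i+1)}{2\sinh^2x_i}\right)+\kappa,
\]
which is again convex. The bound \eqref{e:bessel} still holds, and it gives Assumption \ref{a:linear} with $a_i=c_i+\alpha_i$. Theorems \ref{t:class}--\ref{t:Q} then determine all QSDs, the domain of attraction of the Yaglom limit, and the $Q$-process of this singular system.

\begin{thebibliography}{MPSM98}

\bibitem[ABJ02]{ABJ02} J.-P. Anker, P. Bougerol and T. Jeulin, \emph{The infinite Brownian loop on a symmetric space}, Rev. Mat. Iberoamericana \textbf{18} (2002), 41--97.

\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[BL76]{BL76} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

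\bibitem[CCL+09]{C09} P. Cattiaux, P. Collet, A. Lambert, S. Mart\'inez, S. M\'el\'eard and J. San Mart\'in, \emph{Quasi-stationary distributions and diffusion models in population dynamics}, Ann. Probab. \textbf{37} (2009), 1926--1969.

\bibitem[CM10]{CM10} P. Cattiaux and S. M\'el\'eard, \emph{Competitive or weak cooperative stochastic Lotka--Volterra systems conditioned on non-extinction}, J. Math. Biol. \textbf{60} (2010), 797--829.

\bibitem[CMSM95]{CMSM95} P. Collet, S. Mart\'inez and J. San Mart\'in, \emph{Asymptotic laws for one-dimensional diffusions conditioned to nonabsorption}, Ann. Probab. \textbf{23} (1995), 1300--1314.

\bibitem[CV23]{CV23} N. Champagnat and D. Villemonais, \emph{General criteria for the study of quasi-stationarity}, Electron. J. Probab. \textbf{28} (2023).

\bibitem[CvR18]{CvR18} G. Conforti and M. von Renesse, \emph{Couplings, gradient estimates and logarithmic Sobolev inequality for Langevin bridges}, Probab. Theory Related Fields \textbf{172} (2018), 493--524.

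\bibitem[Dav97]{D97} E. B. Davies, \emph{Non-Gaussian aspects of heat kernel behaviour}, J. London Math. Soc. (2) \textbf{55} (1997), 105--125.

\bibitem[Dur14]{Du14} J. Duraj, \emph{Random walks in cones: the case of nonzero drift}, Stochastic Process. Appl. \textbf{124} (2014), 1503--1518.

\bibitem[GR14]{GR14} R. Garbit and K. Raschel, \emph{On the exit time from a cone for Brownian motion with drift}, Electron. J. Probab. \textbf{19} (2014), no. 63.

\bibitem[HK19]{HK19} A. Hening and M. Kolb, \emph{Quasistationary distributions for one-dimensional diffusions with singular boundary points}, Stochastic Process. Appl. \textbf{129} (2019), 1659--1696; arXiv:1409.2387.

\bibitem[Koz14]{K14} G. Kozma, \emph{A graph counterexample to Davies' conjecture}, Rev. Mat. Iberoam. \textbf{30} (2014), 1--12.

\bibitem[KS12]{KS12} M. Kolb and D. Steinsaltz, \emph{Quasilimiting behavior for one-dimensional diffusions with killing}, Ann. Probab. \textbf{40} (2012), 162--212.

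\bibitem[Li26]{L26} B. Li, \emph{A two-ended warped product manifold does not satisfy the strong ratio limit property}, arXiv:2611.39394 (2026).

\bibitem[Man61]{M61} P. Mandl, \emph{Spectral theory of semi-groups connected with diffusion processes and its application}, Czechoslovak Math. J. \textbf{11} (1961), 558--569.

\bibitem[MPSM98]{MPSM98} S. Mart\'inez, P. Picco and J. San Mart\'in, \emph{Domain of attraction of quasi-stationary distributions for the Brownian motion with drift}, Adv. in Appl. Probab. \textbf{30} (1998), 385--408.

\bibitem[MSM94]{MSM94} S. Mart\'inez and J. San Mart\'in, \emph{Quasi-stationary distributions for a Brownian motion with drift and associated limit laws}, J. Appl. Probab. \textbf{31} (1994), 911--920.

\bibitem[Paz71]{Pa71} A. Pazy, \emph{Asymptotic behavior of contractions in Hilbert space}, Israel J. Math. \textbf{9} (1971), 235--240.

\bibitem[Pinc06]{P06} Y. Pinchover, \emph{On Davies' conjecture and strong ratio limit properties for the heat kernel}, Potential theory in Matsue, Adv. Stud. Pure Math. \textbf{44} (2006); arXiv:math/0504344.

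\bibitem[Pins85]{P85} R. G. Pinsky, \emph{On the convergence of diffusion processes conditioned to remain in a bounded region for large time to limiting positive recurrent diffusion processes}, Ann. Probab. \textbf{13} (1985), 363--378.

\bibitem[SE07]{SE07} D. Steinsaltz and S. N. Evans, \emph{Quasistationary distributions for one-dimensional diffusions with killing}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1285--1324.

\bibitem[Tou23]{T23} O. Tough, \emph{Selection principle for the Fleming--Viot process with drift $-1$}, arXiv:2306.03585 (2023).

\bibitem[Yam20]{Y20} K. Yamato, \emph{A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions}, arXiv:2012.12971 (2020).

\end{thebibliography}

\end{document}
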